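\documentclass[a4paper,10pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\by}{\textrm{-by-}}

\title{Sharp Bounds for Repeated Values in Totally Positive Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, for all $1\le k\le h\le n$, the maximal number of positions of an $n\by n$ totally positive matrix that can be filled by $k$ of its $h$ smallest values is $\Theta(nk^{2/3}h^{1/3})$. With no restriction on the values the answer is $\Theta(n^{4/3}k^{2/3})$, and the case $k=1$ is the $\Theta(n^{4/3})$ theorem of Farber, Faulk, Johnson and Marzion. The case $k=h$ replaces their bound $(2^h-1)(2n-1)$ by the correct order $hn$. We also solve the unrestricted problem for rectangular matrices, and we obtain the asymptotic formula $(1+o(1))n^{3/2}k^{1/2}$ for totally nonsingular matrices whenever $k=o(n)$.
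\end{abstract}

\section{Introduction}

A real matrix is totally positive, $TP$, when all of its minors are positive, and totally nonsingular, $TNS$, when none of them vanishes. Either condition limits how often entries can repeat. Farber, Faulk, Johnson and Marzion \cite{FFJM} proved that the largest possible multiplicity of a single value in an $n\by n$ matrix is $\Theta(n^{4/3})$ in the $TP$ case and $\Theta(n^{3/2})$ in the $TNS$ case. Their $TP$ upper bound rests on work of Pach and Tardos \cite{PT}, and their lower bound comes from point-line incidences.

They also found that a frequent value of a $TP$ matrix cannot be among the very smallest or largest: the $h$ smallest values together fill at most $(2^h-1)(2n-1)$ positions. This is stronger than $O(n^{4/3})$ only for $h$ up to about $\frac13\log_2 n$. For $k$ values taken from among the $h$ smallest, their two theorems give the bound $O(\min\{kn^{4/3},2^hn\})$.

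Here we determine the true order of this quantity. For $k\le\min\{h,n\}$ it is
\[
\Theta\big(n\,k^{2/3}\min\{h,n\}^{1/3}\big),
\]
with absolute constants. So the bound $O(n^{4/3})$ on equal entries improves to $O(nh^{1/3})$ for the $h$-th smallest value. In particular, a value of multiplicity $\Omega(n^{4/3})$ has $\Omega(n)$ distinct values on each side of it, where \cite{FFJM} gives $\Omega(\log n)$.

Work following \cite{FFJM} has concentrated on minors. Farber, Ray and Smorodinsky \cite{FRS} showed that a $d\by n$ $TP$ matrix has $O(n^{d-d/(d+1)})$ equal maximal minors, and that this is sharp for $d=2$. Farber and Postnikov \cite{FP} studied the smallest and the largest minors in the positive Grassmannian, and Farber and Mandelshtam \cite{FM} studied the next largest ones. We know of no earlier improvement of the bounds on entries quoted above.

Our $TP$ upper bounds use Sz\'ekely's crossing number method \cite{Szekely}, with one curve for each row and each value. Lines and hyperplanes are used in a similar way to count distinct minors in \cite{FRS} and distinct dot products in \cite[Lemma 3.1]{HRS}. When the values are unrestricted, the upper bound is essentially the Szemer\'edi--Trotter theorem for pseudolines. The dependence on $h$ comes from a finer count of crossings, in the spirit of the bounds for low levels of line arrangements \cite{AG,Dey}.

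The main new ingredient is the matching construction. It is a matrix with only $O(n)$ distinct entries, $k$ of which fill $\Omega(n^{4/3}k^{2/3})$ positions, and it is assembled from arithmetic progressions whose differences are unit fractions. The idea of chaining progressions with slowly changing differences appears, for convex sequences, in work of Ruzsa and Zhelezov \cite{RZ}.

Section 2 fixes notation and collects the standard facts that we need.\\

In section 3 we treat $TNS$ matrices. There $k$ values can fill $\Theta(n^{3/2}k^{1/2})$ positions, with leading constant $1$ when $k=o(n)$, and it makes no difference whether they are the smallest ones.\\

In section 4 we show that the maximum for $k$ values in an $m\by n$ $TP$ matrix is $\Theta((mnk)^{2/3}+m+n)$. Most of the work is done here.\\

Finally, in section 5, we bring in the parameter $h$, prove the formula displayed above, and draw some consequences.

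\section{Definitions and known results}

All implied constants are absolute, and $[n]=\{1,\ldots,n\}$. A \emph{value} of a matrix $E$ is a number that occurs in it. A value is \emph{among the $h$ smallest} if fewer than $h$ distinct values of $E$ are smaller, and similarly for the $h$ largest. For a finite set $S\subset\mathbb{R}$, the \emph{total multiplicity} $N(E,S)$ is the number of positions of $E$ whose entry lies in $S$.

The \emph{mixed difference} of a $2\by2$ matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is $a+d-b-c$. A real matrix is \emph{strictly anti-Monge} if each of its $2\by2$ submatrices has positive mixed difference. By telescoping, it is enough to check the contiguous submatrices. The property is preserved by transposing and by passing to a submatrix. It is also preserved by negating all entries and then reversing the order of the columns.

The following is the logarithmic form of a known fact about Hadamard powers; see \cite{FJ} and \cite[Theorem 4.1]{FFJM}.

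\begin{lemma}\label{log}
If $[a_{ij}]$ is $TP$, then $[\log a_{ij}]$ is strictly anti-Monge. If $[e_{ij}]$ is strictly anti-Monge, then $[\exp(te_{ij})]$ is $TP$ for all large $t$.
\end{lemma}

\begin{proof}
The first claim restates the positivity of the $2\by2$ minors. For the second, consider a square submatrix. Exchanging an inverted pair of a permutation $\pi$ increases $\sum_i e_{i\pi(i)}$, so the identity is the unique maximizer of this sum. Its term dominates the determinant as $t\to\infty$.
\end{proof}

Both maps preserve equalities and order among entries. Hence our questions have the same answers for $TP$ matrices as for strictly anti-Monge matrices, and we may work with the latter.

We use the crossing lemma \cite{ACNS,Leighton} in the following form, for which see \cite{AZ}.

\begin{theorem}\label{crossing}
Every drawing in the plane of a simple graph with $n$ vertices and $e\ge4n$ edges has at least $e^3/(64n^2)$ crossings, counted separately for each pair of edges.
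\end{theorem}

The last fact lets us cut a construction down to a prescribed size. It follows by choosing the rows and columns uniformly at random.

\begin{lemma}\label{average}
Suppose that $E$ has at least $m$ rows and at least $n$ columns, and that a proportion at least $\delta$ of its entries lie in $S$. Then $N(E',S)\ge\delta mn$ for some $m\by n$ submatrix $E'$.
\end{lemma}

\section{The totally nonsingular case}

For one value, \cite[Theorem 3.4]{FFJM} reduces the problem to avoiding a constant $2\by2$ submatrix. With several values, square submatrices of higher order may consist entirely of those values, and their determinants must be controlled too. We do this by comparison with Cauchy matrices over a finite field. The set of positions that we use is a variant of F\"uredi's construction of $K_{2,t}$-free graphs \cite{Furedi}.

\begin{theorem}\label{tns}
For $1\le k\le n$, let $G(n,k)$ be the maximal total multiplicity of at most $k$ values in an $n\by n$ $TNS$ matrix. Then
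\[
\tfrac14 n^{3/2}k^{1/2}\le G(n,k)\le n^{3/2}k^{1/2}+nk,
\]
and $G(n,k)=(1+o(1))n^{3/2}k^{1/2}$ as $n/k\to\infty$. The same holds if the values are required to be among the $k$ smallest.
\end{theorem}

\begin{proof}
Let $|S|=k$, let $n_{is}$ be the number of occurrences of $s\in S$ in row $i$, and put $N=\sum n_{is}$. Two columns of a $TNS$ matrix agree in at most one row. Together with the Cauchy--Schwarz inequality, this gives
\[
\frac{N^2}{nk}-N\le\sum_{i,s}n_{is}(n_{is}-1)\le n(n-1).
\]
Thus $N(N-nk)\le n^3k$, and the upper bound follows.

For the lower bound, let $q$ be the least prime with $q\ge\sqrt{nk}+k$, let $\gamma$ generate $\mathbb{F}_q^*$, and put $R=\lfloor(q-1)/k\rfloor$. Then $qR\ge q(q-k)/k\ge n$. Index rows by $(x,u)$ and columns by $(y,v)$, where $x,y\in\mathbb{F}_q$ and $0\le u,v<R$. Call a position \emph{marked}, with label $s\in\{0,\ldots,k-1\}$, if
\[
x\ne y\qquad\text{and}\qquad \frac{\gamma^{ku}\gamma^{kv}}{x-y}=\gamma^s.
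\]
Given a row, $v$ and $s$, exactly one $y$ satisfies this. So the proportion of marked positions is $k/q$. Place an indeterminate $w_s$ in all positions with label $s$, and a separate new indeterminate in each unmarked position. We claim that every minor is a nonzero polynomial over $\mathbb{Z}$.

Suppose that rows $(x,u)$ and $(x,u')$ are marked in the same column, with labels $s$ and $s'$. Then $ku+s'\equiv ku'+s\pmod{q-1}$. Both sides lie between $0$ and $q-2$, so they are equal, and $u=u'$. The same argument applies to columns. Hence a square submatrix in which every position is marked has distinct $x$'s and distinct $y$'s, and none of its $x$'s equals one of its $y$'s. The substitution $w_s=\gamma^s$ turns it into a Cauchy matrix over $\mathbb{F}_q$ with rescaled rows and columns. Such a matrix is nonsingular, which proves the claim for these submatrices.

In an arbitrary square submatrix, choose a maximal set of unmarked positions with no two in the same row or column. The remaining rows and columns form a square submatrix, possibly empty, in which every position is marked. Up to sign, its determinant is the coefficient of the product of the chosen indeterminates. This proves the claim.

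The product of all the minors cannot vanish on a nonempty open set. We may therefore choose each $w_s$ in $(1,2)$ and each of the other indeterminates in $(3,4)$ so that the matrix is $TNS$. By Lemma~\ref{average}, some $n\by n$ submatrix has at least $n^2k/q$ marked positions, and the values in them are among its $k$ smallest. Finally, $q\le4\sqrt{nk}$ by Bertrand's postulate, and $q=(1+o(1))\sqrt{nk}$ as $n/k\to\infty$ by the prime number theorem.
\end{proof}

\section{The totally positive case}

In this section the values are unrestricted. The case $m=n$, $k=1$ of the following result is \cite[Theorem 4.2]{FFJM}.

\begin{theorem}\label{tp}
For $1\le k\le\sqrt{mn}$, the maximal total multiplicity of at most $k$ values in an $m\by n$ $TP$ matrix is
\[
\Theta\big((mnk)^{2/3}+m+n\big).
\]
\end{theorem}

It follows that the maximum is $\Theta(mn)$ for all larger $k$. We prepare the proof with several lemmas. The first two give the upper bound, in a stronger form that the next section will need.

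\begin{lemma}\label{light}
Let $E$ be an $m\by n$ strictly anti-Monge matrix, let $S$ be a set of $k$ real numbers, and let $\theta=\max S$. If each column of $E$ has at most $\ell$ entries that are $\le\theta$, then
\[
N(E,S)\le 6(k^2mn^2\ell)^{1/3}+4n+mk.
\]
\end{lemma}

\begin{proof}
Let $f_i:[1,n]\to\mathbb{R}$ be the piecewise linear interpolation of row $i$, so that $f_i(j)=e_{ij}$. For $i<i'$ the function $f_{i'}-f_i$ is strictly increasing. Consider the $mk$ curves $y=f_i(x)-s$, where $i\in[m]$ and $s\in S$. Two curves from the same row are disjoint, and two curves from different rows have at most one common point.

Draw a graph on the vertices $(j,0)$, $j\in[n]$, by joining consecutive vertices on each curve along that curve. The curve belonging to $(i,s)$ contains $(j,0)$ exactly when $e_{ij}=s$, so the graph has $e\ge N(E,S)-mk$ edges. No edge has a vertex in its interior. The graph is simple, because two curves cannot share two points.

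Call two rows \emph{linked} if an edge from one crosses an edge from the other. A linked pair accounts for at most $k^2$ crossings. For a row $i$ that contains an element of $S$, let $j_i^-$ and $j_i^+$ be the first and the last column in which it does. Suppose that edges from rows $i$ and $i'$ cross at abscissa $x$, and name the rows so that $f_{i'}(x)\le f_i(x)$. We have $j_i^-\le x\le j_i^+$, and $f_{i'}-f_i$ is monotone. Therefore
\[
e_{i'j}\le e_{ij}\le\theta\qquad\text{for some } j\in\{j_i^-,j_i^+\}.
\]
For a given $i$, this leaves at most $2\ell$ choices of $i'$. So there are at most $2m\ell$ linked pairs, and at most $2k^2m\ell$ crossings. By Theorem~\ref{crossing}, either $e<4n$ or $e^3\le128k^2mn^2\ell$.
\end{proof}

Next we replace the bound on each column by a count over the whole matrix.

\begin{lemma}\label{key}
Let $E$ be an $m\by n$ strictly anti-Monge matrix, let $S$ be a set of $k$ real numbers, and suppose that at most $Z$ entries of $E$ are $\le\max S$. Then
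\[
N(E,S)=O\big((k^2mnZ)^{1/3}+m+n\big).
\]
\end{lemma}

\begin{proof}
Write $N=N(E,S)$. We may assume that $Z>0$ and, after transposing, that $m\le n$. Call a column \emph{light} if at most $2Z/n$ of its entries are $\le\max S$. More than half of the columns are light. By Lemma~\ref{light}, they contribute to $N$ at most
\[
8(k^2mnZ)^{1/3}+4(m+n)+k\sqrt{mn}.
\]
Delete the light columns. This multiplies $mn$ by at most $1/2$, and, since $m\le n$, it multiplies $m+n$ by at most $3/4$. Repeat the argument with the same $Z$, transposing when necessary, until nothing is left. Summing three geometric series, we get
\[
N\le C\big((k^2mnZ)^{1/3}+m+n\big)+Ck\sqrt{mn}
\]
for an absolute constant $C$. If the last term is at most $N/2$, the lemma follows. Otherwise $N^2\le4C^2k^2mn$, and $N\le Z$ gives $N^3\le4C^2k^2mnZ$.
\end{proof}

We turn to the constructions. Each starts from a matrix in which many mixed differences are zero, and the following observation makes them positive.

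\begin{lemma}\label{ties}
Suppose that each contiguous $2\by2$ submatrix of $X=[x_{ij}]$ either has positive mixed difference or has the form
\begin{equation}\label{flat}
\begin{pmatrix}x&x+\tau\\x+\sigma&x+\sigma+\tau\end{pmatrix},\qquad\sigma,\tau>0.
\end{equation}
Then $[x_{ij}+\varepsilon x_{ij}^2]$ is strictly anti-Monge for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Positive mixed differences stay positive for small $\varepsilon$, and the mixed difference of (\ref{flat}) becomes $2\varepsilon\sigma\tau$.
\end{proof}

Since one function is applied to all the entries, equal entries remain equal. We can now give the main construction.

\begin{lemma}\label{blocks}
Let $a,b,K$ be positive integers, and put $U=ab$ and $L=2KU$. There are an $aL\by bL$ strictly anti-Monge matrix $E$ and a set $S$ of at most $K$ values such that
\begin{enumerate}[(a)]
\item a proportion at least $1/(20U)$ of the entries of $E$ lie in $S$;
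\item $E$ has at most $20KU(a+b)$ distinct values.
\end{enumerate}
\end{lemma}

\begin{proof}
Index the rows by $(\alpha,i)$ and the columns by $(\beta,j)$, both in lexicographic order, where $0\le\alpha<a$, $0\le\beta<b$ and $0\le i,j<L$. Put
\[
u_{\alpha\beta}=2U-\alpha-\beta,\qquad
c_{\alpha\beta}=\frac1{u_{\alpha\beta}}\left\lfloor u_{\alpha\beta}\cdot\frac{6K\alpha\beta}{U}\right\rfloor.
\]
Since $\alpha+\beta\le a+b-2<U$, we have
\begin{equation}\label{round}
U<u_{\alpha\beta}\le2U,\qquad
\frac{6K\alpha\beta-1}{U}<c_{\alpha\beta}\le\frac{6K\alpha\beta}{U}.
\end{equation}
Let $X$ be the matrix with entries
\[
x_{(\alpha,i),(\beta,j)}=\frac{i+j}{u_{\alpha\beta}}+c_{\alpha\beta}.
\]
It consists of $L\by L$ blocks, indexed by $(\alpha,\beta)$. Take a contiguous $2\by2$ submatrix whose upper left entry is in block $(\alpha,\beta)$, and write $u=u_{\alpha\beta}$. It meets one, two or four blocks.

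\emph{Case 1.} It lies in one block. Then it has the form (\ref{flat}), with $\sigma=\tau=1/u$.

\emph{Case 2.} It meets two blocks. If these are $(\alpha,\beta)$ and $(\alpha,\beta+1)$, then its second row minus its first row is $(1/u,\,1/(u-1))$. The mixed difference is $1/(u-1)-1/u>0$. For the blocks $(\alpha,\beta)$ and $(\alpha+1,\beta)$, exchange the roles of rows and columns.

\emph{Case 3.} It meets four blocks. Then it equals
\[
\begin{pmatrix}
\frac{2(L-1)}{u}+c_{\alpha\beta}&\frac{L-1}{u-1}+c_{\alpha,\beta+1}\\[4pt]
\frac{L-1}{u-1}+c_{\alpha+1,\beta}&c_{\alpha+1,\beta+1}
\end{pmatrix}.
\]
By (\ref{round}), its mixed difference is greater than
\[
\frac{6K-2}{U}-\frac{2(L-1)}{u(u-1)}\ge\frac{4K}{U}-\frac{2L}{U^2}=0.
\]

So Lemma~\ref{ties} turns $X$ into a strictly anti-Monge matrix $E$, and it is enough to check (a) and (b) for $X$. All entries of $X$ are nonnegative and less than $2L/U+6K=10K$. Along a row of a block, the entries are $L$ consecutive integer multiples of $1/u_{\alpha\beta}$, and at least $\lfloor L/u_{\alpha\beta}\rfloor\ge K$ of them are integers. Thus the values $0,1,\ldots,10K-1$ fill a proportion at least $K/L=1/(2U)$ of the positions. The $K$ most frequent of them give (a).

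The numbers $u_{\alpha\beta}$ take fewer than $a+b$ values, and for each of them the interval $[0,10K)$ contains at most $20KU$ multiples of $1/u_{\alpha\beta}$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tp}]
We work with strictly anti-Monge matrices, by Lemma~\ref{log}. The upper bound is Lemma~\ref{key} with $Z=mn$.

For the lower bound, assume that $m\le n$. The matrix $[(i-1)j]$ has $n$ equal entries, which accounts for the term $m+n$. Put $T=(mnk)^{1/3}$, so that $k\le T\le n$. We look for a strictly anti-Monge matrix with at least $m$ rows and $n$ columns in which at most $k$ values fill a proportion $\Omega(k/T)$ of the positions. Since $mnk/T=(mnk)^{2/3}$, Lemma~\ref{average} will then finish the proof.

\emph{Case 1.} $T\le m$. Apply Lemma~\ref{blocks} with $a=\lceil m/T\rceil$, $b=\lceil n/T\rceil$ and $K=k$. As $mn/T^2=T/k$, we have $T/k\le U\le4T/k$. Hence $L\ge2T$, so $aL\ge m$ and $bL\ge n$. The proportion in (a) is at least $k/(80T)$.

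\emph{Case 2.} $T>m$. Here we adapt the classical example of lines through many points of a grid. Put $V=\lceil T/m\rceil\le2T/m$ and $W=\lceil T/k\rceil\le2T/k$. Index the rows by $i\in[m]$. Index the columns by triples $(v,w,j)$, where $v\in[V]$ and $w\in[W]$ are coprime and $j$ is an integer with $|j|\le2T$. Order the columns first by $v/w$ and then by $j$, and set
\[
x_{i,(v,w,j)}=\frac{vi+j}{w}.
\]
A contiguous $2\by2$ submatrix whose columns have the same pair $(v,w)$ has the form (\ref{flat}). Any other has mixed difference $v'/w'-v/w>0$. So Lemma~\ref{ties} applies.

There are at least $VW(1-\sum_{d\ge2}d^{-2})\ge VW/3$ coprime pairs, and each has between $3T$ and $5T$ columns. The number of columns is therefore at least $VWT\ge T^3/(mk)=n$. Given $(v,w)$, $i\in[m]$ and $s\in[k]$, the integer $j=ws-vi$ satisfies $|j|\le2T$ and gives the entry $s$. So the values in $[k]$ fill a proportion at least $k/(5T)$ of the positions.
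\end{proof}

\section{The multiplicity of values among the smallest (largest) $h$}

We now take into account the size of the chosen values relative to the other entries. The following is our main result.

\begin{theorem}\label{main}
Let $n,h,k$ be positive integers with $k\le\min\{h,n\}$. Over all $n\by n$ $TP$ matrices, the maximal total multiplicity of at most $k$ values, each among the $h$ smallest, is
\[
\Theta\big(n\,k^{2/3}\min\{h,n\}^{1/3}\big).
\]
The same holds for values among the $h$ largest.
\end{theorem}

For the lower bound we repeat the matrix of Lemma~\ref{blocks} along the anti-diagonal, without creating new small values.

\begin{lemma}\label{glue}
Let $E$ be an $n_0\by n_0$ strictly anti-Monge matrix and let $p\ge1$. There is a $pn_0\by pn_0$ strictly anti-Monge matrix whose $p$ anti-diagonal blocks equal $E$, and whose other entries exceed all entries of $E$.
\end{lemma}

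\begin{proof}
Let $M=\max|e_{ij}|$ and $\lambda=4M+1$. For $\alpha,\beta\in[p]$, define the $(i,j)$ entry of block $(\alpha,\beta)$ to be
\[
e_{ij}+\lambda t(i+j)+\mu t^2,\qquad\text{where } t=\alpha+\beta-p-1.
\]
A contiguous $2\by2$ submatrix inside a block has the same mixed difference as in $E$. If it meets two blocks, its mixed difference is at least $\lambda-4M>0$. If it meets four blocks, its mixed difference is $2\mu$ plus a quantity independent of $\mu$. For large $\mu$ all of these are positive, and every entry with $t\ne0$ exceeds $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Again we work with strictly anti-Monge matrices. Negating the entries and reversing the columns exchanges smallest and largest values, so we consider only the smallest.

Let $S_0$ be the set of values of $E$ that are among the $h$ smallest, and let $Z=N(E,S_0)$. Exactly $Z$ entries are $\le\max S_0$. Applied to $S_0$, Lemma~\ref{key} gives
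\[
Z=O\big((h^2n^2Z)^{1/3}+n\big),
\]
and hence $Z=O(hn)$. Also $Z\le n^2$. For a nonempty $S\subseteq S_0$ with $|S|\le k$, a second application gives
\[
N(E,S)=O\big((k^2n^2Z)^{1/3}+n\big)=O\big(nk^{2/3}\min\{h,n\}^{1/3}\big).
\]

For the lower bound we may assume that $h\le n$, since the maximum does not decrease with $h$. If $h<40$, use the matrix $[(i+j-n-1)^2]$, whose smallest value occurs $n$ times. Otherwise put
\[
K=\min\{k,\lfloor h/40\rfloor\},\qquad r=\left\lfloor\Big(\frac{h}{40K}\Big)^{1/3}\right\rfloor.
\]
Both are positive integers, with $K\ge k/80$ and $r\ge\frac12(h/(40K))^{1/3}$. Lemma~\ref{blocks} with $a=b=r$ gives a square matrix $E$ of order $n_0=2Kr^3\le n$ with at most $40Kr^3\le h$ distinct values. It also gives a set $S$ of at most $k$ values such that
\[
N(E,S)\ge\frac{n_0^2}{20r^2}=\frac{n_0Kr}{10}.
\]
Apply Lemma~\ref{glue} with $p=\lceil n/n_0\rceil$, so that $n\le pn_0\le2n$. In the resulting matrix the elements of $S$ are among the $h$ smallest values, and they fill a proportion at least $Kr/(10pn_0)\ge Kr/(20n)$ of the positions. By Lemma~\ref{average}, their total multiplicity in some $n\by n$ submatrix is at least
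\[
\frac{nKr}{20}=\Omega(nk^{2/3}h^{1/3}).
\]
The elements of $S$ that occur in this submatrix are still among its $h$ smallest values.
\end{proof}

The two extreme cases $k=1$ and $k=h$ sharpen Theorems 4.2 and 5.1 of \cite{FFJM}, respectively.

\begin{corollary}\label{cor}
Let $1\le h\le n$. Over all $n\by n$ $TP$ matrices,
\begin{enumerate}[(a)]
\item the maximal multiplicity of a value among the $h$ smallest (or largest) is $\Theta(nh^{1/3})$;
\item the maximal total multiplicity of the $h$ smallest (or largest) values is $\Theta(hn)$.
\end{enumerate}
\end{corollary}

By (a), for large $n$ a value of multiplicity $\Omega(n^{4/3})$ has $\Omega(n)$ distinct values below it and $\Omega(n)$ above it. This is best possible, since Lemma~\ref{blocks} with $K=1$ and $a=b$ produces such a value in a matrix with at most $20n$ distinct values in all.

The geometric consequence in \cite[Section 5]{FFJM} improves as well. Take $n$ points $(x_i,y_i)$ with $x_1<\cdots<x_n$ and $n$ lines $y=a_jx+b_j$ with $a_1<\cdots<a_n$, and let $I$ be the number of incidences. The matrix $[a_jx_i+b_j-y_i]$ is strictly anti-Monge and has $I$ zeros. If $I\ge Cn$ for a large absolute constant $C$, then Lemma~\ref{key} with $S=\{0\}$ shows that $\Omega(I^3/n^2)$ entries are nonpositive, and the zeros make up at most half of these. So there are $\Omega(I^3/n^2)$ pairs in which the point lies strictly above the line, and by symmetry the same holds for pairs in which it lies strictly below. For $I=n^{c}$ with $c>1$, this gives $\Omega(n^{3c-2})$ pairs in place of $(c-1)\log n$.

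Two questions remain open. We have not determined the leading constants in the $TP$ case, and we have not found the order of the rectangular analogue of Theorem~\ref{main} for all $h$.

\begin{thebibliography}{99}

\bibitem{AZ} M. Aigner and G. M. Ziegler, \emph{Proofs from THE BOOK}, Springer, 1998.

\bibitem{ACNS} M. Ajtai, V. Chv\'atal, M. M. Newborn and E. Szemer\'edi, Crossing-free subgraphs, in \emph{Theory and Practice of Combinatorics}, North-Holland Math. Stud. 60 (1982), 9--12.

\bibitem{AG} N. Alon and E. Gy\H{o}ri, The number of small semispaces of a finite set of points in the plane, \emph{J. Combin. Theory Ser. A} 41 (1986), 154--157.

\bibitem{Dey} T. K. Dey, Improved bounds for planar $k$-sets and related problems, \emph{Discrete Comput. Geom.} 19 (1998), 373--382.

\bibitem{FJ} S. M. Fallat and C. R. Johnson, \emph{Totally Nonnegative Matrices}, Princeton University Press, 2011.

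\bibitem{FFJM} M. Farber, M. Faulk, C. R. Johnson and E. Marzion, Equal entries in totally positive matrices, arXiv:1309.4186 (2013).

\bibitem{FM} M. Farber and Y. Mandelshtam, Arrangements of minors in the positive Grassmannian and a triangulation of the hypersimplex, arXiv:1509.02600 (2015).

\bibitem{FP} M. Farber and A. Postnikov, Arrangements of equal minors in the positive Grassmannian, arXiv:1502.01434 (2015).

\bibitem{FRS} M. Farber, S. Ray and S. Smorodinsky, On totally positive matrices and geometric incidences, arXiv:1309.4542 (2013).

\bibitem{Furedi} Z. F\"uredi, New asymptotics for bipartite Tur\'an numbers, \emph{J. Combin. Theory Ser. A} 75 (1996), 141--144.

\bibitem{HRS} B. Hanson, O. Roche-Newton and S. Senger, Convexity, superquadratic growth, and dot products, arXiv:2109.14177 (2021).

\bibitem{Leighton} F. T. Leighton, \emph{Complexity Issues in VLSI}, MIT Press, 1983.

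\bibitem{PT} J. Pach and G. Tardos, Forbidden paths and cycles in ordered graphs and matrices, \emph{Israel J. Math.} 155 (2006), 359--380.

\bibitem{RZ} I. Z. Ruzsa and D. Zhelezov, Convex sequences may have thin additive bases, \emph{Mosc. J. Comb. Number Theory} 8 (2019), 43--46.

\bibitem{Szekely} L. A. Sz\'ekely, Crossing numbers and hard Erd\H{o}s problems in discrete geometry, \emph{Combin. Probab. Comput.} 6 (1997), 353--358.

\end{thebibliography}

\end{document}
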